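# Oscillator Strength of Carbon Nanotubes with Arbitrary Chirality and Coulomb Interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The oscillator strength $\int_0^\infty d\omega\,{\rm Re}\,\sigma(\omega)$ of tight binding carbon nanotubes is studied with on-site and unscreened Coulomb interactions of arbitrary strength. Near half-filling, its value per unit surface area is proved to be a universal multiple of the kinetic energy per atom, up to powers of the inverse radius and of the doping. This holds for every chirality and temperature. Except at first order transitions of the flat sheet, all wide tubes therefore approach the same value. The central step is a free energy inequality which excludes a spontaneous anisotropy of the mean bond orders. Without interaction, the loss of oscillator strength on doping is also obtained for all metallic tubes.

KEYWORDS: carbon nanotubes, oscillator strength, Coulomb interaction, chirality, reflection positivity

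---

A carbon nanotube (CN) is a honeycomb sheet, of lattice constant $a$, closed into a cylinder along a lattice vector $(N_+,N_-)$ [1]. This vector fixes the radius $R$ and the chirality, and the bands are metallic when $N_+-N_-$ is a multiple of three [2]. Optical spectra are sensitive both to this geometry and to the interaction. The Coulomb force shifts the absorption edge [3], and the measured strength of an individual line varies with the chiral angle by up to a factor of about two [4].

The oscillator strength collects the whole spectrum into one number. In tight binding models this number depends on the interaction [5]. Yoshioka [6] derived it for armchair and metallic zigzag CN's, and noted that it is not proportional to the kinetic energy, as it would be in a chain. For free electrons at half-filling he found numerically the same value per unit area, $0.952e^2t$, for both types and for the radii examined. He also obtained its decrease under weak doping. Other chiralities and the Coulomb interaction were left open. For the flat sheet without interaction, Gusynin, Sharapov and Carbotte [7] later showed that the oscillator strength is proportional to the kinetic energy.

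With interaction, symmetry alone does not give this proportionality. If the sheet spontaneously favored one of its three bond directions, the oscillator strength could depend on chirality however wide the tube. The ground state of the sheet has been constructed for weak short range interaction [8]. At arbitrary on-site coupling, Frank and Lieb [9] used reflection positivity [10] to show that some optimal lattice distortion is mirror symmetric, but did not exclude other optimal ones. Zhang and Paul [11] excluded mirror-odd orders for a spin model on a mirror symmetric torus. These results do not control a chiral tube, which has no mirror plane.

In the present paper, we prove that wide CN's obey a kinetic energy sum rule independent of chirality, for any strength of the Coulomb interaction. We then extend the doping formula of ref. 6 to all metallic CN's. We set $\hbar=k_B=1$.

Consider a CN of length $L\ge R$ with $N_c$ atoms. Let $\vec d_1,\vec d_2,\vec d_3$ be the bond vectors of the unrolled sheet, of length $d=a/\sqrt3$. They make angles $\theta-2\pi j/3$ with the tube axis $\hat x$, so that $\theta=0$ for zigzag and $\theta=\pi/6$ for armchair CN's. Let $K_j$ be the sum of $c^\dagger_{zs}c_{z's}+{\rm h.c.}$ over the spin $s$ and the bonds $zz'$ parallel to $\vec d_j$. With $q_z=n_z-1$, the Hamiltonian is

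$$
{\cal H}=-\sum_{j=1}^3t_jK_j+\frac U2\sum_z(q_z+\delta)^2+\frac g2\sum_{z\ne z'}\frac{(q_z+\delta)(q_{z'}+\delta)}{|z-z'|}. \tag{1}
$$

Here $U$ is real, $g\ge0$, and $|z-z'|$ is the distance in three dimensions. The hole doping $\delta$ is compensated by a uniform background. The physical hoppings are $t_j=t>0$, and the first term is then the kinetic energy ${\cal H}_{\rm k}$. Unequal $t_j$ are used in the proof.

The average $\langle\cdots\rangle$ refers to any grand canonical equilibrium state at temperature $T\ge0$. Such a state minimizes the free energy at mean electron number $(1-\delta)N_c$, and we call the minimum $F$. For $\delta=0$ the Hamiltonian is invariant under the particle-hole transformation $c_{zs}\to\eta_zc^\dagger_{zs}$, where $\eta_z=\pm1$ labels the sublattice. In that case $F=-T\ln{\rm Tr}\,e^{-{\cal H}/T}$.

The interaction commutes with the dipole moment ${\cal P}=e\sum_z(z\cdot\hat x)n_z$. The $f$-sum rule therefore gives the oscillator strength as

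$$
Z_{1D}=\frac{\pi}{2L}\langle[[{\cal P},{\cal H}],{\cal P}]\rangle=\frac{\pi e^2t}{2L}\sum_j(\vec d_j\cdot\hat x)^2\langle K_j\rangle. \tag{2}
$$

As in ref. 6, put $Z_{2D}=Z_{1D}/2\pi R$ and $Z_{3D}=Z_{1D}/\pi R^2$. In terms of the mean bond orders $k_j=\langle K_j\rangle/N_c$,

$$
Z_{2D}=\frac{2\pi e^2t}{3\sqrt3}\Big\{\sum_jk_j\cos^2\Big(\theta-\frac{2\pi j}3\Big)+O(a/L)\Big\}. \tag{3}
$$

Our first result is the following. Let $\epsilon=(a/R)^{1/3}+|\delta|^{1/2}$. *For all $t,U,g,T$ there is a constant $C$ such that every CN satisfies*

$$
\Big|Z_{2D}+\frac{\pi e^2}{3\sqrt3}\frac{\langle{\cal H}_{\rm k}\rangle}{N_c}\Big|\le Ce^2t\,\epsilon^{1/26}. \tag{4}
$$

The second concerns the limiting value. Let $f_0(t)$ be the free energy per atom of the undoped flat sheet at fixed $U,g,T$. *If $f_0$ is differentiable at $t$, which holds for all but countably many $t$, then*

$$
Z_{2D}\longrightarrow Z_\infty=-\frac{\pi e^2}{3\sqrt3}\,t f_0'(t)\qquad(\epsilon\to0), \tag{5}
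$$

*uniformly in chirality and length. For almost every $t$ the error is $O(\epsilon^{1/26})$.* Both results cover semiconducting as well as metallic CN's.

In the estimates we put $a=1$, and $C$ denotes constants depending only on $t,U,g,T$. We may assume that $\epsilon$ is small. Two inequalities are needed. First, there is a concave symmetric function $f(t_1,t_2,t_3)$, with $f(t,t,t)=f_0(t)$, such that

$$
|F/N_c-f(t_1,t_2,t_3)|\le C(\ell^{-1/3}+|\delta|^{1/2}) \tag{6}
$$

for $t/2\le t_j\le2t$. This applies to CN's with $R\ge\ell$, and to flat rectangles of any orientation with both sides at least $\ell$. Second, for small $h$,

$$
f(t,t+h,t-h)\ge f_0(t)-C|h|^{26/25}. \tag{7}
$$

Thus the free energy has no cusp under an anisotropic change of the hoppings.

Let us first deduce the results from these inequalities. Using the equilibrium state of the CN as a trial state for the hoppings $(t,t+h,t-h)$, we obtain

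$$
h(k_2-k_3)\le C|h|^{26/25}+C\epsilon .
$$

The choice $h=\pm\epsilon^{25/26}$ gives $|k_2-k_3|\le C\epsilon^{1/26}$, and the same holds for the other pairs. Since the squared cosines in eq. (3) add up to $3/2$, eq. (4) follows.

For the hoppings $(t+h,t+h,t+h)$ the same trial state gives

$$
h\,k\le f_0(t)-f_0(t+h)+C\epsilon,\qquad k=k_1+k_2+k_3 .
$$

Letting $\epsilon\to0$ and then $h\to\pm0$ proves eq. (5). A concave function has a second order Taylor expansion almost everywhere. At such points $h=\pm\epsilon^{1/2}$ gives $k=-f_0'(t)+O(\epsilon^{1/2})$, and hence the stated error.

Next we prove eq. (6). Let $F^\xi$ be the free energy of the undoped system with $1/r$ replaced by $e^{-r/\xi}/r$, where $\xi\ge1$. The screened potential sums to at most $C\xi$ around any atom. This is also true on a tube, because a chord is at least $2/\pi$ times the surface distance. We claim that

$$
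|F-F^\xi|\le CN_c(\xi^{-1}+|\delta|\xi). \tag{8}
$$

The function $(1-e^{-r/\xi})/r$ has a positive Fourier transform and equals $1/\xi$ at the origin. Hence ${\cal H}$ is bounded below by its screened version minus $CN_c/\xi$. Removing $\delta$ from the latter costs at most $C|\delta|\xi N_c$. This gives the lower bound on $F$.

For the upper bound we average over partitions of space, in the spirit of ref. 12. Take a particle-hole symmetric equilibrium state of the screened system, and mix it with weight $|\delta|$ of the empty or the full state so that $\langle q_z+\delta\rangle=0$ at every atom. By concavity of the entropy, the screened free energy of this mixture is at most $F^\xi+C|\delta|\xi N_c$.

Now cut space by an isotropic Poisson process of planes, for which two points at distance $r$ stay together with probability $e^{-r/\xi}$. Replace the state by the product of its restrictions to the pieces. The entropy does not decrease, and each bond is lost with probability at most $d/\xi$. Atoms in different pieces have zero mean interaction. The Coulomb energy of the product state, averaged over the cuts, is therefore exactly the screened energy of the mixture. This proves eq. (8).

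In the screened system, removing an atom costs at most $C\xi$, and a cut costs at most $C\xi^2$ per unit length. A rectangle differs by a fraction $O(1/\ell)$ of its atoms from a parallelogram spanned by lattice vectors, which tiles the sheet. Comparing two such tilings of a very large square shows that $F^\xi/N_c$ lies within $C\xi^2/\ell$ of a limit $f^\xi$.

A CN becomes a rectangle when it is slit and unrolled. Pairs across the slit contribute at most $C\xi^2/R$ per atom. For another pair at surface distance $r$, the distance changes by at most $Cr^2/R$ and the potential by at most $Ce^{-r/2\xi}/R$. This again sums to $C\xi^2/R$.

By eq. (8), $f^\xi$ tends to a limit $f$, with error $C/\xi$. The choice $\xi=\min(\ell^{1/3},|\delta|^{-1/2})$ gives eq. (6). Concavity is inherited from $F$, and symmetry follows because all orientations were allowed.

We now turn to eq. (7), for which $\delta=0$. Put

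$$
M=\lfloor|h|^{-1/25}\rfloor,\qquad \ell=M^{78}. \tag{9}
$$

Consider flat strips made of any number of parallel zigzag chains, each with $2\ell$ atoms. Bonds of types 2 and 3 lie in the chains, and bonds of type 1 join them. Midway between neighboring chains runs a mirror line of the lattice.

Fix one such line. Let ${\cal H}$ have hopping $t$ on all bonds of type 1 and in the two adjacent chains, and arbitrary real hoppings in the other chains. Let ${\cal B}$ be the perturbation that changes $(t_2,t_3)$ to $(t+h,t-h)$ in the two adjacent chains. Let $F_L$ and $F_R$ be the free energies of the symmetric strips formed by doubling the left and the right part of ${\cal H}$. We shall show that

$$
F({\cal H}+{\cal B})\ge\tfrac12(F_L+F_R)-\Delta,\qquad \Delta=C\ell|h|/M. \tag{10}
$$

The gain over the obvious bound $\|{\cal B}\|\le C\ell|h|$ is the factor $1/M$.

To see that this suffices, mark some of the lines, no two adjoining the same chain. Apply ${\cal B}$, with either sign of $h$, at each marked line, and leave all other hoppings equal to $t$. Let $D_n$ be the supremum of $(f_0-C\ell^{-1/3})N_c-F$ over strips of all widths with at most $n$ marks, with $C$ from eq. (6). That inequality covers all but finitely many unmarked strips, so $D_0$ is finite. Then $D_n\le D_0+Cn\ell|h|$ is finite too.

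Apply eq. (10) at a median mark. This mark disappears, and the two doubled strips have at most $n-1$ and $n$ marks. Hence $D_n\le\frac12(D_{n-1}+D_n)+\Delta$, so that $D_n\le D_0+2n\Delta$. A strip of $2n$ chains with $n$ marks of the same sign has uniform hoppings $(t,t+h,t-h)$ and $4n\ell$ atoms. Letting $n\to\infty$ gives

$$
f(t,t+h,t-h)\ge f_0-C\ell^{-1/3}-C|h|/M,
$$

which is eq. (7).

It remains to prove eq. (10). We take $\beta=1/T$ finite. The constants are uniform for bounded $T$, so that $T=0$ follows as a limit. The argument extends Gaussian domination [13], which treats perturbations linear in the operators coupled across the line. Here ${\cal B}$ lies on bonds that do not cross the line. We therefore rebuild it from the fermions on the crossing bonds, taken at different imaginary times. There are five steps.

(i) We first split ${\cal B}$ into blocks. Let $\bar z$ be the mirror image of $z$, and let $\eta=1$ at the left ends of the crossing bonds. Define an antilinear automorphism by $\Theta c_{zs}=i\eta_zc^\dagger_{\bar zs}$, as is usual in reflection positivity [10, 14]. It satisfies $\Theta^2=1$ and $\Theta q_z=-q_{\bar z}$, and it sends each hopping term to its mirror image. The hopping across the line is

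$$
-it\sum_\nu\gamma_\nu\,\Theta\gamma_\nu, \tag{11}
$$

where $\gamma_\nu$ runs over the operators $c_{zs}$ and $c^\dagger_{zs}$ at the left ends of the crossing bonds.

Divide the left adjacent chain into blocks ${\rm B}_0{\rm A}_1{\rm B}_1\cdots{\rm A}_M{\rm B}_M$, separated by single atoms, where the ${\rm A}_j$ carry the crossing bonds. With spin suppressed, write $c_j$, $b_j$ and $\bar c_j$ for the annihilators at ${\rm A}_j$, ${\rm B}_j$ and $\bar{\rm A}_j$. Up to an overall sign, the anisotropy operator of a block is $\sum_jc_j^\dagger(b_j-b_{j-1})+{\rm h.c.}$

In this operator replace $b_j$ by $b_j-(-1)^jb_*$, where $b_*=(M+1)^{-1}\sum_m(-1)^mb_m$. The change has norm at most $4\sqrt{M/(M+1)}$ per spin. By telescoping, $b_j-(-1)^jb_*$ is a combination of the operators $\chi_m=b_{m-1}+b_m$ with real coefficients of modulus at most one. Up to an error of norm $C\ell|h|/M$, which includes the bonds outside the blocks, we may therefore take

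$$
{\cal B}=h\sum_{\rm blocks}(O-\Theta O),\qquad O=\sum_{j,m,s}\Lambda_{jm}(c_j^\dagger\chi_m+{\rm h.c.}),\qquad|\Lambda_{jm}|\le2. \tag{12}
$$

(ii) Next we decouple the interaction. Write ${\cal H}={\cal H}_0+\frac12qWq$, with $W_{zz'}=g/|z-z'|$ for $z\ne z'$ and $W_{zz}=2g/d$. Then ${\cal H}_0$ contains only hopping and on-site terms. The matrix $W$ is positive semidefinite, being the electrostatic energy matrix of nonoverlapping spherical shells of radius $d/2$.

For lattice points $z,z'$ on the left put $W^0_{zz'}=g/|z-\bar z'|$ and $W^1=W-W^0$. We have $W^1\ge0$, by restricting $W$ to mirror-odd charges. We also have $W^0\ge0$ [15], because

$$
\frac1{|z-\bar z'|}=\int\frac{d^2p}{2\pi|p|}\,e^{ip\cdot(z-z')_\parallel}\,e^{-|p|z_\perp}e^{-|p|z'_\perp},
$$

where $z_\perp$ is the distance from the mirror plane. For $z$ in the adjacent chain and $z'\neq z$, $|W^1_{zz'}|\le C|z-z'|^{-2}$. Whatever the width of the strip, it follows that

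$$
\sum_{z'}|W^1_{zz'}|\le C\ln\ell,\qquad\sum_{z'\ \text{in the same chain}}|W^0_{zz'}|\le C\ln\ell. \tag{13}
$$

Take independent Brownian motions $\phi^0,\phi^1,\phi^2$ with covariances $W^0,W^1,W^1$ per unit time. Set $\phi_z=\phi^0_z+\phi^1_z$ and $\phi_{\bar z}=\phi^0_z+\phi^2_z$, so that $\phi$ has covariance $W$. With $G(u)=e^{iq\cdot\phi(u)}$, define the propagator

$$
G(u')\;{\sf T}\exp\Big[-\int_u^{u'}dv\,G(v)^{-1}{\cal H}_0G(v)\Big]\,G(u)^{-1}. \tag{14}
$$

By the Trotter formula, its average $\mathbb E$ over $\phi$ is $e^{-(u'-u){\cal H}}$. We write $\langle A\rangle_\phi$ for the trace of the propagator on $[0,\beta]$ with the factors of $A$ inserted in time order, including fermionic signs. The trace is normalized by ${\rm tr}\,1=1$, and factors at equal times keep their written order.

Put $\lambda=M^2$. Choose $\tau$ with $\frac12\le\tau\lambda^2\ln\ell\le1$ such that $\beta/\tau$ is a power of two. A *cell* $\alpha$ is a block together with its mirror image, during an interval $[n\tau,(n+1)\tau)$. The number of cells is ${\cal N}\le\beta\ell/\tau M$. Golden's inequality [16] gives

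$$
{\rm tr}\,e^{-\beta({\cal H}+{\cal B})}\le{\rm tr}\,(e^{-\tau{\cal H}}e^{-\tau{\cal B}})^{\beta/\tau}=\mathbb E\Big\langle\prod_\alpha e^{-\tau h(O_\alpha-\Theta O_\alpha)}\Big\rangle_\phi, \tag{15}
$$

where each factor is inserted at the initial time of its cell.

(iii) We now express $O_\alpha$ through $\gamma_\nu$ and $\Theta\gamma_\nu$. Since $c_m^2=0$, the on-site term drops out of $[{\cal H}_0,c_m]c_m=t(\chi_m+\bar c_m)c_m$. Consequently

$$
\chi_m=\frac1t\Big\{[{\cal H}_0,c_m]c_mc_m^\dagger-c_m^\dagger[{\cal H}_0,c_m]c_m\Big\}-\bar c_m. \tag{16}
$$

Let a superscript $(n)$ denote the time average over the $n$th quarter of the cell. Define $P_\alpha$ from $O_\alpha$ by replacing $c_j^\dagger\chi_m$ with

$$
c_j^{\dagger(4)}\Big\{\frac4{t\tau}\Big[c_m^{(3)}c_m^{(2)}c_m^{\dagger(1)}-c_m^{\dagger(3)}c_m^{(2)}c_m^{(1)}\Big]-\bar c_m^{(1)}\Big\}. \tag{17}
$$

The conjugate term $\chi_m^\dagger c_j$ is the particle-hole transform of $c_j^\dagger\chi_m$, and is replaced by the transform of eq. (17).

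To compare $P_\alpha$ with $O_\alpha$, let $X$ be a product of fermion operators with $[q_z,X]=Q_zX$. Then $G^{-1}XG=e^{-iQ\cdot\phi}X$. Differentiating the ordered exponential in eq. (14) gives, inside $\langle\cdots\rangle_\phi$,

$$
X(u')=e^{iQ\cdot[\phi(u)-\phi(u')]}X(u)+\int_u^{u'}dv\,e^{iQ\cdot[\phi(v)-\phi(u')]}\,[{\cal H}_0,X](v). \tag{18}
$$

This is valid if no other factor acts on the atoms of $X$ between $u$ and $u'$.

We call $e^{i\int J\cdot d\phi}A$ an *elementary term* of a cell under two conditions. First, $A$ is a product of an even number of fermion operators, at times in the cell and within one bond of its atoms. Second, $J$ is a nonrandom complex step function supported in the cell, with $\sum_z|J_z(u)|\le C\lambda$. An expression has *weight* at most $r$ if it is an integral of elementary terms against a nonrandom measure of total variation at most $r$.

Apply eq. (18) to the later factor of each pair $c_m(u')c_m(u)$ in eq. (17). The first term vanishes because $c_m^2=0$. The mean of $u'-u$ is $\tau/4$, so the prefactor $4/\tau$ turns the remaining integral into a normalized average. We obtain $c_j^\dagger$ times the right side of eq. (16), with phases, and with the factors at different times but in the correct order.

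Now move these factors to the initial time of the cell by eq. (18), the earliest first. Whenever an integral term appears, leave it as it stands; it has weight $O(\tau)$. The term without integrals is the desired equal time product, multiplied by a phase $e^{i\varphi}$, where $\varphi=\int J\cdot d\phi$ and $\sum_z|J_z|\le C$. Replacing this phase by one costs weight $O(1/\lambda)$, because

$$
e^{i\varphi}-1=\oint_{|\zeta|=\lambda}\frac{d\zeta}{2\pi i}\,\frac{e^{i\zeta\varphi}}{\zeta(\zeta-1)} .
$$

There are $O(M^2)$ terms in $O_\alpha$, so $P_\alpha-O_\alpha$ has weight at most $CM^2(\tau+1/\lambda)\le C$. The same calculation applies on the right of the line, with $\Theta$ leaving the times unchanged. The higher orders of the exponential in eq. (15) have weight at most $C\tau^2h^2M^4\le C\tau|h|$. Hence

$$
e^{-\tau h(O_\alpha-\Theta O_\alpha)}={\cal G}_\alpha+{\cal R}_\alpha,\qquad{\cal G}_\alpha=1-\tau h(P_\alpha-\Theta P_\alpha), \tag{19}
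$$

where ${\cal R}_\alpha$ has weight at most $C\tau|h|$. Since the blocks are separated, no operator generated in one cell lies in another. Equation (19) can therefore be used in all cells simultaneously.

(iv) We next show that ${\cal G}_\alpha$ acts as a nearly unitary operator. Let $\langle\cdots\rangle_1$ be the analogue of $\langle\cdots\rangle_\phi$ for the left part alone, with field $\phi^0+\phi^1$. Let $\langle\cdots\rangle_2$ be that for the mirror image of the right part, with field $\phi^0+\phi^2$. For a product $X$ of left fermion operators at arbitrary times, put

$$
\Phi^{\sigma}_X(\kappa_1,\dots,\kappa_n)=\sqrt{t^n/n!}\;\langle X\gamma(\kappa_1)\cdots\gamma(\kappa_n)\rangle_\sigma,\qquad\sigma=1,2,
$$

where $\kappa=(\nu,u)$ and $\gamma(\kappa)=\gamma_\nu(u)$. These functions are antisymmetric, and the traces are bounded independently of $n$. They therefore define a vector in an auxiliary fermion Fock space, of the type known as a continuous matrix product state [17].

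Let $Y$ be another such product, and let $|X|\in\{0,1\}$ denote parity. Expand $\langle X\,\Theta Y\rangle_\phi$ in the crossing term (11). At order $n$, separating left from right factors gives the phase $i^n(-1)^{n(n-1)/2+n|Y|}$. The trace then factorizes into a left trace and a complex conjugated one, and vanishes unless $n\equiv|X|\equiv|Y|$ mod 2. Thus

$$
\langle X\,\Theta Y\rangle_\phi=(-i)^{|X|}\,(\Phi^2_Y,\Phi^1_X). \tag{20}
$$

Appending a quarter-cell average of $\gamma_\nu$ to $X$ acts on $\Phi_X$ as a fermion annihilation operator of norm $(t\tau/4)^{-1/2}$. Let $p,p'$ be products of such averages with equal parity, and let $\hat p,\hat p'$ be the corresponding operators. We have

$$
X\,\Theta Y\,p\,\Theta p'=(-1)^{|p||Y|}\,Xp\;\Theta(Yp').
$$

Inserting $p\,\Theta p'$ on the left of eq. (20) thus inserts $(-i)^{|p|}\hat p'^\dagger\hat p$ in the scalar product. Its mirror image $(-1)^{|p|}p'\,\Theta p$ inserts $i^{|p|}\hat p^\dagger\hat p'$, which is the adjoint.

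It follows that $P_\alpha-\Theta P_\alpha$ is represented by an anti-Hermitian operator $\hat P_\alpha-\hat P_\alpha^\dagger$, independent of $\phi$, with $\|\hat P_\alpha\|\le CM^2\tau^{-3}$. These operators are even and use orthogonal modes in different cells. A product over cells is therefore represented by the product of the operators. By eq. (9),

$$
\|\hat{\cal G}_\alpha\|^2\le1+Ch^2M^4\tau^{-4}\le1+C\tau|h|, \tag{21}
$$

since $|h|M^4\tau^{-5}\le CM^{-1}\ln^5M$.

(v) Finally, insert eq. (19) in eq. (15). A typical term contains elementary terms in a set $S$ of cells, and ${\cal G}_\alpha$ in the others. Up to a constant phase, the elementary terms multiply to $e^{i\int J\cdot d\phi}X\,\Theta Y$. Put $J^1_z=J_z$, $J^2_z=J_{\bar z}$ and $J^0=J^1+J^2$, and define

$$
\Phi=\mathbb E_1\big[e^{i\int J^1\cdot d\phi^1}\Phi^1_X\big],\quad
\Psi=\mathbb E_2\big[e^{-i\int J^{2*}\cdot d\phi^2}\Phi^2_Y\big],\quad
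w=e^{-\int{\rm Im}J^0\cdot d\phi^0},
$$

where $\mathbb E_\sigma$ averages over $\phi^\sigma$. By eqs. (20), (21) and the Schwarz inequality, the modulus of this term is at most

$$
e^{C{\cal N}\tau|h|}\,\big(\mathbb E_0\,w\|\Phi\|^2\big)^{1/2}\big(\mathbb E_0\,w\|\Psi\|^2\big)^{1/2}. \tag{22}
$$

Reading eq. (20) backwards, $\mathbb E_0\,w\|\Phi\|^2$ is, up to a phase, a trace for the doubled left strip with insertion $X\,\Theta X$. Let $q^L,q^R$ be the charge vectors of its two halves. The Gaussian integrals replace $\frac12qWq$ by

$$
\tfrac12W^0[q^L+q^R+i\,{\rm Im}J^0]+\tfrac12W^1[q^L+J^1]+\tfrac12W^1[q^R-J^{1*}],
$$

where $W[v]=vWv$ without complex conjugation.

The term linear in ${\rm Im}J^0$ is anti-Hermitian, and gives only unitary factors in the Trotter formula. By eq. (13), the other terms containing $J$ have norm at most $Cn(u)\lambda^2\ln\ell$, where $n(u)$ is the number of cells of $S$ at time $u$. The time integral of this bound is at most $C|S|$. Hölder's inequality states that

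$$
\Big|{\rm tr}\prod_iA_ie^{-\beta_iH}\Big|\le{\rm tr}\,e^{-\beta H}\prod_i\|A_i\|\qquad\Big(\beta_i\ge0,\ \sum_i\beta_i=\beta\Big).
$$

It yields $\mathbb E_0\,w\|\Phi\|^2\le C^{|S|}\Xi_L$, where $\Xi_L$ is the normalized partition function of the doubled left strip. The same holds on the right. Summing eq. (22) over $S$ with the weights of ${\cal R}_\alpha$, we find

$$
{\rm tr}\,e^{-\beta({\cal H}+{\cal B})}\le e^{C{\cal N}\tau|h|}(1+C\tau|h|)^{\cal N}\sqrt{\Xi_L\Xi_R}\le e^{C\beta\ell|h|/M}\sqrt{\Xi_L\Xi_R}.
$$

The normalizations of the traces cancel, since $N_c$ is the mean of the atom numbers of the doubled strips. This proves eq. (10), and completes the proof of eqs. (4) and (5).

The limit $Z_\infty$ does depend on the interaction. Consider $T=0$. For $U=g=0$, eq. (5) is the free sheet value [7], which is the $0.952e^2t$ of ref. 6. Since the Fermi sea minimizes ${\cal H}_{\rm k}$, this is an upper bound for all $U$ and $g$. Moreover, $f_0$ is concave and homogeneous of degree one in $(t,U,g)$. Hence $Z_\infty$ cannot increase when $U$ and $g$ are scaled up together.

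Next, let us turn to the doping dependence for $U=g=T=0$ and $L\to\infty$, restoring $a$. In a metallic CN, an allowed line of momenta passes through each of the two Dirac points. Suppose that the chemical potential $\mu$ meets only the bands on these lines. By particle-hole symmetry we may consider holes. With $p$ the axial momentum measured from a Dirac point, the lower band has energy $-t|\Omega(p)|$, where

$$
\Omega(p)=\sum_je^{2\pi ij/3+ipd\cos(\theta-2\pi j/3)}=\frac{3id}2e^{i\theta}\Big\{p+\frac\rho2p^2-\frac{d^2}8p^3+O(p^4)\Big\}
$$

and $\rho=(id/2)e^{-3i\theta}$. A state in this band contributes to the sum in eq. (2) the amount

$$
-\frac{{\rm Re}(\Omega^*\Omega'')}{|\Omega|}=\frac{3d}2\Big\{-{\rm Re}\,\rho\;{\rm sgn}\,p+\Big[\frac{3d^2}4-\frac{({\rm Im}\,\rho)^2}2\Big]|p|+O(p^2)\Big\}. \tag{23}
$$

The holes lie between $p_\pm=\pm p_0-\frac12({\rm Re}\,\rho)p_0^2+O(p_0^3)$, where $p_0=2|\mu|/3td$. Because this interval is asymmetric, the first term of eq. (23) contributes at the same order as the second. Counting two spins and two Dirac points, the loss of oscillator strength is

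$$
\Delta Z_{1D}=\frac{3e^2td}2\,p_0^2\Big\{({\rm Re}\,\rho)^2+\frac{3d^2}4-\frac{({\rm Im}\,\rho)^2}2\Big\}+O(p_0^3).
$$

The hole density fixes $p_0=2\pi^2R|\delta|/\sqrt3a^2$ to leading order. Hence

$$
\Delta Z_{3D}=\frac{2\pi^3}{3\sqrt3}\,\frac{e^2t}a\Big(1-\frac38\cos^23\theta\Big)\delta^2\,\big[1+O(R|\delta|/a)\big]. \tag{24}
$$

The armchair and zigzag coefficients of ref. 6 are the two extremes of eq. (24). That paper proposed to determine the doping from $\Delta Z_{3D}$, on the condition that other chiralities give similar values, and eq. (24) establishes this condition. For any mixture of metallic CN's with a common small $\delta$, the leading term fixes $|\delta|$ to within a factor $(8/5)^{1/4}\simeq1.12$.

In summary, wide CN's near half-filling obey a kinetic energy sum rule for every chirality, temperature and strength of the Coulomb interaction. Apart from first order transitions of the sheet, their oscillator strength per unit area has a common limit. The independence of chirality seen numerically for two families of noninteracting tubes thus holds asymptotically for all tubes, with or without interaction.

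The exponents in eqs. (4) and (7) have not been optimized, and the constants have not been evaluated. The bounds therefore give no numerical accuracy at experimental radii. The proof uses particle-hole symmetry and the reflection positivity of $1/r$, and does not cover second neighbor hopping. The interaction correction to the coefficient in eq. (24) also remains to be determined.

---

[1] S. Iijima: Nature **354** (1991) 56.

[2] N. Hamada, S. Sawada and A. Oshiyama: Phys. Rev. Lett. **68** (1992) 1579; R. Saito, M. Fujita, G. Dresselhaus and M. S. Dresselhaus: Phys. Rev. B **46** (1992) 1804.

[3] T. Ando: J. Phys. Soc. Jpn. **66** (1997) 1066.

[4] F. Vialla *et al.*: Phys. Rev. Lett. **111** (2013) 137402.

[5] P. F. Maldague: Phys. Rev. B **16** (1977) 2437; D. Baeriswyl, J. Carmelo and A. Luther: Phys. Rev. B **33** (1986) 7247.

[6] H. Yoshioka: *Oscillator Strength of Metallic Carbon Nanotubes*, arXiv:cond-mat/0010338.

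[7] V. P. Gusynin, S. G. Sharapov and J. P. Carbotte: Phys. Rev. B **75** (2007) 165407.

[8] A. Giuliani and V. Mastropietro: Commun. Math. Phys. **293** (2010) 301.

[9] R. L. Frank and E. H. Lieb: Phys. Rev. Lett. **107** (2011) 066801.

[10] E. H. Lieb: Phys. Rev. Lett. **73** (1994) 2158.

[11] Y. Zhang and N. Paul: *Exact Constraints on Frustrated Quantum Magnets from Reflection Positivity*, arXiv:2612.29534.

[12] J. G. Conlon, E. H. Lieb and H.-T. Yau: Commun. Math. Phys. **125** (1989) 153; G. M. Graf and D. Schenker: Commun. Math. Phys. **174** (1995) 215.

[13] J. Fröhlich, B. Simon and T. Spencer: Commun. Math. Phys. **50** (1976) 79; F. J. Dyson, E. H. Lieb and B. Simon: J. Stat. Phys. **18** (1978) 335.

[14] A. Jaffe and B. Janssens: Commun. Math. Phys. **346** (2016) 1021.

[15] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon: Commun. Math. Phys. **62** (1978) 1.

[16] S. Golden: Phys. Rev. **137** (1965) B1127.

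[17] F. Verstraete and J. I. Cirac: Phys. Rev. Lett. **104** (2010) 190405.
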